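# Thermal instability of dark-bright solitons at arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the thermal instability of stationary dark-bright solitons in two coupled dissipative Gross-Pitaevskii equations, without assuming weak damping. In a uniform gas there is exactly one unstable eigenvalue, and we bound it in closed form. We prove that the bright component lowers it at every damping strength when one parameter, τ, is at most 1, and that this threshold is sharp. In a weak harmonic trap we obtain the growth rate with a relative error that vanishes uniformly in the damping. This justifies the growth rate of the known anti-damped oscillator model and extends it to finite damping. It also shows that stabilization is not universal: for 1/2 < τ < 1, the bright component shortens the lifetime in an explicit window of damping.

## 1. Introduction

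Dark-bright (DB) solitons are basic nonlinear excitations of repulsive two-component Bose-Einstein condensates. A density notch in one component acts as a potential well for the other. Their motion in a trap was described by Busch and Anglin [2], and they have been observed in rubidium mixtures [3].

At finite temperature a dark soliton accelerates and fades [4]. A standard model of this process is the dissipative Gross-Pitaevskii equation (DGPE), in which adiabatic perturbation theory gives an anti-damping force [5, 6]. Achilleos, Yan, Kevrekidis and Frantzeskakis [1] extended that theory to DB solitons. For weak damping and a weak trap, they found that the soliton center obeys

$$\ddot x_0-a\dot x_0+\omega^2x_0=0. \tag{1}$$

They supported Eq. (1) numerically and concluded that, for equal damping constants, a DB soliton always outlives a bare dark one. The review [7] reports the same stabilization, and the adiabatic method has since been applied to polaritons [8]. The bright component is also known to weaken the snake instability [9]. Rigorous theory shows that anomalous modes become unstable under weak dissipation [10]. To our knowledge, it has supplied neither a justification of the rates in Eq. (1) nor a comparison of the two solitons at finite damping.

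Here we supply both, working directly with the Bogoliubov-de Gennes (BdG) equations. The controlling parameter is

$$\tau=\frac{2|\Delta|}{\mu}\,\frac{\gamma_b}{\gamma_d},$$

where $\mu$ and $\mu-|\Delta|$ are the dark and bright chemical potentials, and $\gamma_d,\gamma_b$ are the damping constants.

- Without a trap there is a single growth rate $\Lambda$, and $a$ always overestimates it (Result 1).
- The bright component lowers $\Lambda$ at all damping strengths if and only if $\tau\le1$ (Result 2).
- In a weak trap the growth rate is asymptotic to $\frac\Lambda2\big[1+\sqrt{(1-4\omega^2/a^2)_+}\big]$, uniformly in the damping (Result 3).
- For $\tau>1/2$ the trapped DB soliton can be the more unstable one, even when $\gamma_b=\gamma_d$ (Result 4).

Three of our tools are borrowed: monotone operator families, as used for transverse instabilities [11]; the Brezis-Oswald identity [12]; and the Kelvin-Tait-Chetaev counting argument (cf. [10]).

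Section 2 sets up the model. Section 3 treats the uniform gas, Section 4 treats the trap, and Section 5 concludes.

## 2. The model and its basic properties

### 2.1. The equations and their stationary solitons

With energies in units of $\mu$, the model of [1] is

$$
\begin{aligned}
(i-\gamma_d)\partial_tu_d&=\big[-\tfrac12\partial_x^2+V+|u_d|^2+|u_b|^2-1\big]u_d,\\
(i-\gamma_b)\partial_tu_b&=\big[-\tfrac12\partial_x^2+V+|u_d|^2+|u_b|^2-1+\tfrac m2\big]u_b .
\end{aligned}\tag{2}
$$

Here $m=2|\Delta|/\mu\in(0,1)$ and $V=\frac12\varepsilon^2x^2$, where $\varepsilon=\Omega/\mu$ and $\Omega$ is the trap strength. We write $\gamma_d=\gamma>0$ and $\gamma_b=r\gamma$ with $r>0$, so that $\tau=mr$.

A stationary DB soliton is a real solution $\Phi=(u,v)$ with $u$ odd and positive for $x>0$, and $v$ even and positive. In a trap it decays at infinity. For $\varepsilon=0$ we take

$$\Phi_0=(T,\eta S),\qquad T=\tanh Dx,\quad S=\operatorname{sech}Dx,\quad D^2=m,\quad \eta^2=1-m. \tag{3}$$

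Smaller $m$ thus means stronger filling. The value $m=1$ denotes the bare dark soliton, for which the second component is deleted from all formulas.

In these variables the coefficients of Eq. (1) found in [1] are

$$a=\frac{2m[2\gamma_d+(1-m)\gamma_b]}{3(1+m)}=\frac{2\gamma}{3}\rho,\qquad \rho=1-\frac{(1-m)(1-\tau)}{1+m},\qquad \omega^2=\frac{m\varepsilon^2}{1+m}. \tag{4}$$

We use (4) only as a definition.

### 2.2. The BdG problem

Let $H=-\frac12\partial_x^2+U$ with $U=V+|\Phi|^2-1$. Then $Hu=0$ and $Hv=-\frac m2v$. Set

$$L_-=\operatorname{diag}(H,H+\tfrac m2),\qquad L_+=L_-+2\Phi\Phi^{\mathsf T},\qquad \Gamma=\operatorname{diag}(\gamma_d,\gamma_b).$$

Linearizing (2) in the real and imaginary parts $p,q$ of the perturbation, with time dependence $e^{\lambda t}$, gives

$$B_+p=-\lambda q,\qquad B_-q=\lambda p,\qquad B_\pm=L_\pm+\lambda\Gamma . \tag{5}$$

Eigenfunctions are square integrable. The growth rate $\sigma$ is the largest real part of an eigenvalue, and "lifetime" means $1/\sigma$.

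Put $A_+=\langle p,L_+p\rangle$, $A_-=\langle q,L_-q\rangle$ and $P=\langle p,\Gamma p\rangle+\langle q,\Gamma q\rangle$. For $\lambda\ne0$, pairing (5) with $p$ and $q$ gives $A_+/\lambda+A_-/\bar\lambda+P=0$. Hence

$$(A_++A_-)\operatorname{Re}\lambda=-|\lambda|^2P,\qquad A_+=A_-\ \text{ if }\lambda\notin\mathbb R. \tag{6}$$

Since $u>0$ for $x>0$, we have $H\ge0$ on functions vanishing at the origin. Since $v>0$, we have $H+m/2\ge0$. So $L_+\ge L_-\ge0$ on (odd, even) pairs, and (6) excludes instability there. From now on we work in the space $X$ of (even, odd) pairs.

On $X$, the operator $L_-$ has exactly one negative eigenvalue. For $\varepsilon=0$ it is $-m/2$, with eigenfunction $(S,0)$. For $\varepsilon>0$ the count follows from Sturm's theorem, which also shows that $L_-$ has no kernel in $X$.

If $\lambda>0$ and $B_+$ is positive definite, (5) reduces to

$$\mathcal F(\lambda)q=0,\qquad \mathcal F(\lambda)=B_-+\lambda^2B_+^{-1}. \tag{7}$$

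As $\mathcal F\ge B_-$, its spectrum below $\lambda\min(\gamma_d,\gamma_b)$ consists of at most one simple eigenvalue. The bottom of the spectrum is continuous in $\lambda$ and positive for large $\lambda$. This gives:

**Criterion A.** If $\lambda>0$, $B_+$ is positive definite and $\langle q,\mathcal F(\lambda)q\rangle<0$ for some $q$, then there is a real eigenvalue larger than $\lambda$.

## 3. Dark-bright solitons in a uniform gas

### 3.1. Two energy inequalities

Let $\varepsilon=0$. Write $p=(f,\eta g)$, with the norms of $f$ and $g$ taken in the variable $y=Dx$. Then $H=m\hat H$, where $\hat H=-\frac12\partial_y^2-S^2$. The pointwise identity

$$|Tf+\eta^2Sg|^2=m|Tf|^2-m\eta^2|Sg|^2+\eta^2|Tf+Sg|^2$$

gives

$$D\langle p,L_+p\rangle=mE_1(f)+m\eta^2E_2(g)+2\eta^2\|Tf+Sg\|^2. \tag{8}$$

Here $E_1$ and $E_2$ are the quadratic forms of $-\frac12\partial_y^2-3S^2+2$ and $-\frac12\partial_y^2-3S^2+\frac12$.

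The Pöschl-Teller operator $-\frac12\partial_y^2-3S^2$ has the eigenvalues $-2$ and $-\frac12$, with eigenfunctions $S^2$ and $ST$. The rest of its spectrum is $[0,\infty)$. For even $f=\alpha S^2+f_\perp$ with $f_\perp\perp S^2$, and odd $g$, it follows that

$$E_1(f)\ge2\|f_\perp\|^2,\qquad E_2(g)\ge0,\qquad E_2(ST)=0. \tag{9}$$

Thus $L_+\ge0$ on $X$, and its kernel is spanned by $\zeta=\Phi_0'$. Its essential spectrum is positive, so it has a gap on $\zeta^\perp$.

Next let $\xi=(-1/D,\,-x\eta S)$. Direct calculation gives

$$L_-\xi=\zeta,\qquad \langle\xi,\zeta\rangle=-M,\qquad \langle\zeta,\Gamma\zeta\rangle=Ma,\qquad M=\frac{1+m}{D}. \tag{10}$$

Take an (even, odd) pair $q$ with $q_d'\in L^2$ and $q_b\in H^1$, and put $X_j=\langle\zeta_j,q_j\rangle$ for $j=d,b$. Then $q_d=X_d/2+q_\perp$ with $q_\perp\perp S^2$. Expansion in even Legendre polynomials of $T$ gives $\|q_\perp'\|^2\ge6m\|Sq_\perp\|^2$, with norms in $x$. Therefore

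$$\langle q_d,Hq_d\rangle\ge-\tfrac D2|X_d|^2+\tfrac13\|q_\perp'\|^2 .$$

The Cauchy-Schwarz inequality, with $\langle\xi_b,\zeta_b\rangle=(1-m)/D$, gives

$$\langle q_b,(H+\tfrac m2)q_b\rangle\ge\frac{D|X_b|^2}{1-m},\qquad \frac{|X_d|^2}{2}\le\frac{|X_b|^2}{1-m}+\frac{|X_d+X_b|^2}{1+m}.$$

Combining these three inequalities,

$$\langle q,L_-q\rangle\ge-|\langle\zeta,q\rangle|^2/M, \tag{11}$$

with equality only for multiples of $\xi$.

### 3.2. The growth rate

Since $L_+\ge0$, Eq. (6) forces every unstable eigenvalue to be real. Moreover,

$$\mathcal F(\lambda)=L_-+\lambda\Gamma+(\lambda^{-2}L_++\lambda^{-1}\Gamma)^{-1}$$

satisfies $\mathcal F'(\lambda)\ge\Gamma$. So there is at most one unstable eigenvalue $\Lambda$, and it is simple and continuous in $\gamma$.

For $q=(S,0)$, the bound $B_+\ge\lambda\Gamma$ gives

$$\langle q,\mathcal Fq\rangle\le(\gamma\lambda-m/2+\lambda/\gamma)\|q\|^2.$$

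By Criterion A, $\Lambda$ exists and $\Lambda\ge m\gamma/[2(1+\gamma^2)]$.

Now let $q$ be the eigenfunction. Since $\langle q,B_-q\rangle<0$, the number $t=2\gamma\Lambda/m$ is less than 1. Also $B_-\ge(1-t)L_-$, because $H+m/2\ge0$. Using Cauchy-Schwarz on the left, and (11) with $\xi\notin L^2$ on the right,

$$\frac{\Lambda|\langle\zeta,q\rangle|^2}{Ma}\le\Lambda^2\langle q,B_+^{-1}q\rangle=-\langle q,B_-q\rangle<(1-t)\frac{|\langle\zeta,q\rangle|^2}{M}.$$

Hence $\Lambda/a<1-2\gamma\Lambda/m$.

Finally let $\gamma\to0$ at fixed $m,r$, and take $\lambda=\theta a$ with $0<\theta<1$. For $p=\alpha\zeta+\tilde p$ with $\tilde p\perp\zeta$, the gap of $L_+$ gives

$$\langle p,B_+p\rangle\ge(1-o(1))\,k|\alpha|^2+c\|\tilde p\|^2,\qquad k=M\lambda a. \tag{12}$$

For fixed compactly supported $\psi$, it follows that

$$\langle\psi,B_+^{-1}\psi\rangle\le(1+o(1))|\langle\psi,\zeta\rangle|^2/k+O(1).$$

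Choose $\psi=\xi$, smoothly cut off at distance $\ell$. As $\ell\to\infty$, both $\langle\psi,L_-\psi\rangle$ and $\langle\psi,\zeta\rangle$ tend to $-M$. Thus

$$\limsup_{\ell\to\infty}\ \limsup_{\gamma\to0}\ \langle\psi,\mathcal F\psi\rangle\le-M+M^2\lim\lambda^2/k . \tag{13}$$

The right side equals $-M(1-\theta)<0$, so $\Lambda>\theta a$ for small $\gamma$. We have proved:

**Result 1.** *For $\varepsilon=0$, $0<m\le1$ and all $\gamma_d,\gamma_b>0$, there is exactly one unstable eigenvalue $\Lambda$. It is real and simple, and*

$$\frac1a+\frac{2\gamma_d}{m}<\frac1\Lambda\le\frac{2}{m\gamma_d}+\frac{2\gamma_d}{m}. \tag{14}$$

*At fixed $m,r$, we have $\Lambda/a\to1$ as $\gamma\to0$, and $\gamma\Lambda\to m/2$ as $\gamma\to\infty$.*

### 3.3. The role of the bright component

To compare different fillings we eliminate $q$ instead of $p$. For $0<\gamma\lambda<m/2$, define $\mathcal G(\lambda)=B_++\lambda^2B_-^{-1}$.

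Suppose $0<\lambda\le\Lambda$. Some $q\ne0$ then satisfies $\langle q,B_-q\rangle\le-\lambda^2\langle q,B_+^{-1}q\rangle<0$. Since $B_-$ has only one negative direction, it is nonnegative on the $B_-$-orthogonal complement of $q$. Projecting $B_-^{-1}p$ onto that complement gives

$$\lambda^2\langle p,B_-^{-1}p\rangle\ge\frac{\lambda^2|\langle q,p\rangle|^2}{\langle q,B_-q\rangle}\ge-\frac{|\langle q,p\rangle|^2}{\langle q,B_+^{-1}q\rangle}\ge-\langle p,B_+p\rangle .$$

So $\mathcal G(\lambda)\ge0$ in this case. Equivalently:

**Criterion B.** If $\langle p,\mathcal G(\lambda)p\rangle<0$ for some $p$, then $\Lambda<\lambda$.

Put $\kappa=\gamma\lambda$. By (8), the form $Q_m=mD\langle p,\mathcal Gp\rangle$ is

$$
\begin{aligned}
Q_m(f,g)&=m^2E_1(f)+m\kappa\|f\|^2+\lambda^2\langle f,(\hat H+\tfrac\kappa m)^{-1}f\rangle+(1-m)J_m(f,g),\\
J_m(f,g)&=m^2E_2(g)+mr\kappa\|g\|^2+2m\|Tf+Sg\|^2+\lambda^2\langle g,(\hat H+\tfrac12+\tfrac{r\kappa}m)^{-1}g\rangle .
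\end{aligned}\tag{15}
$$

At fixed $\lambda,f,g$, both $J_m$ and the resolvent term in $f$ increase with $m$ for $m>2\kappa$.

Fix $\gamma$ and $r$. Let $m'<m\le1$ and $m'r\le1$, and assume that either $m=1$ or $mr\le1$. Take $\lambda=\Lambda(m)$. By (4) and (14), $\lambda<2\gamma/3$, that is,

$$\lambda^2<\tfrac23\kappa. \tag{16}$$

If $\kappa\ge m'/2$, then (14) already gives $\Lambda(m')<\lambda$. Otherwise, let $(f,g)$ come from the eigenfunction at $m$. Then $Q_m(f,g)=0$. Also $f\ne0$, because $J_m(0,g)>0$ for $g\ne0$.

Write $f=\alpha S^2+f_\perp$ and $j=\inf_{g'}J_{m'}(f,g')$. We use

$$\|S^2\|^2=\tfrac43,\qquad \|ST\|^2=\tfrac23,\qquad \langle ST,(\hat H+\tfrac12)^{-1}ST\rangle=\langle ST,yS\rangle=1.$$

The trial function $g'=-\alpha ST$ makes $Tf+Sg'=Tf_\perp$. With (9) and (16), it gives

$$j\le(\tfrac23m'r\kappa+\lambda^2)|\alpha|^2+2m'\|f_\perp\|^2<\kappa\|f\|^2+m'E_1(f).$$

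We also have $(1-m')j\le(1-m)J_m(f,g)+(m-m')j$. Therefore

$$\inf_{g'}Q_{m'}(f,g')\le Q_m(f,g)-(m-m')\big[(m+m')E_1(f)+\kappa\|f\|^2-j\big]<0 .$$

Criterion B gives $\Lambda(m')<\Lambda(m)$.

Conversely, if $\tau>1$, Result 1 gives $\Lambda(m)/\Lambda(1)\to\rho>1$ as $\gamma\to0$.

**Result 2.** *Fix $r>0$ and $0<m<1$. The inequality $\Lambda(m)<\Lambda(1)$ holds for every $\gamma>0$ if and only if $\tau\le1$. Moreover, for every $\gamma>0$, $\Lambda$ is strictly increasing in $m$ on $0<m\le\min(1,1/r)$.*

In particular, for $\gamma_b\le\gamma_d$, every increase of the filling lengthens the lifetime, whatever the damping.

## 4. Dark-bright solitons in a harmonic trap

We fix $m$ and $r$, let $\varepsilon\to0$, and put $R=\varepsilon^{-1/2}$. Operators of the uniform gas now carry a superscript 0. Note that $M\omega^2=D\varepsilon^2$.

### 4.1. The stationary profile

The maximum principle gives $|\Phi|\le1$. Let $\phi_j$ and $\phi_{0j}$ be the components of $\Phi$ and $\Phi_0$. Following [12], set

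$$\delta=|\Phi|^2-|\Phi_0|^2,\qquad W_j=\phi_j'\phi_{0j}-\phi_j\phi_{0j}',\qquad Y=\sum_jW_j\Big(\frac{\phi_j}{\phi_{0j}}-\frac{\phi_{0j}}{\phi_j}\Big).$$

Then $Y(0)=0$ and $Y'=2(V+\delta)\delta+Z$, where $Z=\sum_jW_j^2(\phi_j^{-2}+\phi_{0j}^{-2})$. By Cauchy-Schwarz, $Y^2\le Z(|\Phi|^2+|\Phi_0|^2)\le2Z$. Thus

$$Y'\ge\tfrac12Y^2+\delta^2-V^2 .$$

On $[0,8R]$ we have $V=O(\varepsilon)$. If $Y(4R)\ge2/R$, then $Y'\ge Y^2/4$ on $[4R,8R]$, and $Y$ would blow up there. Hence $Y(4R)<2/R$ and $\int_0^{4R}\delta^2\to0$. As $\delta'$ is bounded, $\delta\to0$ uniformly on $[0,4R]$.

Any local limit of $\Phi$ solves the same linear equations as $\Phi_0$, with the same parities. It therefore equals $(c_1T,c_2\eta S)$, and $\delta\to0$ forces $c_1=c_2=1$. The identity $(u'v-uv')'=-muv$ shows that $v/u$ decreases for $x>0$. It follows that $\Phi-\Phi_0\to0$ uniformly on $|x|\le4R$.

Differentiating the stationary equations gives

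$$L_+\Phi'=-\varepsilon^2x\Phi. \tag{17}$$

For a large fixed $x_1$, the potentials of $H+m/2$ and $L_+$ are uniformly positive on $[x_1,4R]$. The maximum principle, applied to $v$ and $|\Phi'|$, together with (17), yields

$$v\le Ce^{-c|x|},\qquad |\Phi'|+|\Phi''|\le Ce^{-c|x|}+C\varepsilon^2|x|\qquad(|x|\le3R). \tag{18}$$

Such solitons exist for small $\varepsilon$. Minimize

$$\int\big[\tfrac12|\Phi'|^2+(V-1)|\Phi|^2+\tfrac m2v^2+\tfrac12|\Phi|^4\big]dx$$

over odd $u$ and even $v$, which may be taken nonnegative for $x>0$. If $u\equiv0$, then $v^2\le1-m/2$, and $H$ has a negative odd direction. If $v\equiv0$ and $m<1$, the argument above for the bare soliton gives $u\to\tanh x$, so $H+m/2$ is negative on $\operatorname{sech}x$. Both cases contradict minimality.

### 4.2. Energy estimates and the number of unstable modes

Choose smooth even cutoffs, varying on the scale $R$, with $\chi_1^2+\chi_2^2=1$. Let $\chi_1=1$ for $|x|\le R$ and $\chi_2=1$ for $|x|\ge2R$. Put $p_0=\chi_1\Phi'$. By (17) and (18), $p_0\to\zeta$ in $L^2$ and $\|L_+p_0\|=O(\varepsilon^{5/4})$. Since $\int x\,\Phi_0\cdot\Phi_0'=D$,

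$$\langle p_0,L_+p_0\rangle=-\varepsilon^2\!\int x\chi_1^2\,\Phi\cdot\Phi'+\tfrac12\!\int\chi_1'^2|\Phi'|^2=-(1+o(1))M\omega^2 .$$

Decompose $p=\alpha p_0+\tilde p$ with $\tilde p\perp p_0$, and define

$$E=\langle\tilde p,L_+\tilde p\rangle,\qquad \|\tilde p\|_*^2=\|\tilde p\|^2_{L^2(|x|<2R)}+\|u\tilde p_d\|^2+\|\tilde p_b\|^2 .$$

Integration by parts gives the localization formula

$$E=\sum_{j=1,2}\langle\chi_j\tilde p,L_+\chi_j\tilde p\rangle+O(R^{-2})\|\tilde p\|_*^2. \tag{19}$$

The first term is controlled by the gap of $L_+^0$. Indeed, $L_+-L_+^0\to0$ on the support of $\chi_1$, and $\langle\zeta,\chi_1\tilde p\rangle=o(1)\|\tilde p\|_*$. The second term is at least $2\|\chi_2\Phi\cdot\tilde p\|^2+\frac m2\|\chi_2\tilde p_b\|^2$. Consequently

$$E\ge c\|\tilde p\|_*^2,\qquad \langle p,L_+p\rangle=-(1+o(1))M\omega^2|\alpha|^2+(1+o(1))E. \tag{20}$$

In particular, $L_+\ge-C\varepsilon^2$.

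For $L_-$ we use $Hu=0$ to write, for even $q_d$,

$$\langle q_d,Hq_d\rangle=\int_0^1\!\big(|q_d'|^2+2U|q_d|^2\big)-\frac{u'(1)}{u(1)}|q_d(1)|^2+\int_1^\infty\! u^2|(q_d/u)'|^2. \tag{21}$$

Define $N(q)^2=\|q_d\|^2_{H^1(0,1)}+\int_1^\infty u^2|(q_d/u)'|^2+\|q_b\|^2$. Then $|q_d|\le CN(q)(1+|x|)^{1/2}$ on $|x|\le2R$, and

$$\langle q,L_-q\rangle\ge cN(q)^2-C\|q_d\|^2_{L^2(0,1)}. \tag{22}$$

For small $\varepsilon$ we also have

$$\langle q,L_-q\rangle\ge cN(q)^2-C|\langle p_0,q\rangle|^2. \tag{23}$$

Otherwise, some sequence with $\varepsilon\to0$ would have $N(q)=1$, $\langle p_0,q\rangle\to0$ and $\limsup\langle q,L_-q\rangle\le0$. By (22), it has a nonzero weak local limit $q_*$. By (18), $\langle\zeta,q_*\rangle=0$. Lower semicontinuity in (21), and in $\langle q_b,Hq_b\rangle=\int_0^\infty u^2|(q_b/u)'|^2$, gives $\langle q_*,L_-^0q_*\rangle\le0$. This contradicts (11) and its equality case.

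We can now count the unstable modes. Since $L_+\ge L_-$ and $\langle p_0,L_+p_0\rangle<0$, each of $L_\pm$ has one negative eigenvalue and no kernel in $X$. Multiply the right-hand sides of the two equations in (5) by $t\in[0,1]$. The spectrum remains discrete, and (6) is unchanged. So no eigenvalue meets the imaginary axis, and the unstable ones stay bounded.

At $t=0$ the problem is self-adjoint with weight $\Gamma$ and has two positive eigenvalues. Hence, for small $\varepsilon$ and **every** $\gamma>0$, there are exactly two unstable eigenvalues, counted with multiplicity.

To find $\sigma$ uniformly in $\gamma$, it suffices to treat sequences $\varepsilon\to0$ along which $\gamma$ and $\gamma/\varepsilon$ converge in $[0,\infty]$. We pass to subsequences freely.

### 4.3. Weak damping

Let $h=\varepsilon+\gamma\to0$, with $a/h\to a_*$ and $\omega/h\to\omega_*$. For an unstable eigenfunction put $\beta=\langle p_0,q\rangle$. Since $A_++A_-<0$, Eqs. (20) and (23) give

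$$E+N(q)^2\le C(\varepsilon^2|\alpha|^2+|\beta|^2).$$

We may thus normalize by $h|\alpha|+|\beta|=1$, and then $E$ and $N(q)$ are bounded. Pairing the first equation in (5) with $p_0$ gives

$$M\big[(1+o(1))\lambda a-(1+o(1))\omega^2\big]\alpha+\lambda\beta=O(\varepsilon^{5/4}+\gamma|\lambda|). \tag{24}$$

Pairing the second with a fixed test function not orthogonal to $\zeta$ gives $|\lambda\alpha|\le C(1+|\lambda|)$. Together with (24), this yields

$$|\lambda|=h|\lambda\alpha|+|\lambda\beta|\le Ch(1+|\lambda|),$$

so $\lambda=O(h)$.

Let $\lambda/h\to s$, $h\alpha\to\alpha_*$ and $\beta\to\beta_*$, and let $q_*$ be the weak local limit of $q$. The second equation in (5) becomes $L_-^0q_*=s\alpha_*\zeta$. The homogeneous (even, odd) solutions grow at least linearly, so the bound on $N(q)$ excludes them. Thus $q_*=s\alpha_*\xi$ and $\beta_*=-Ms\alpha_*$. The normalization gives $\alpha_*\ne0$, and (24) becomes

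$$s^2-a_*s+\omega_*^2=0. \tag{25}$$

Suppose $a_*>0$. If the roots are nonreal or equal, then $\sigma/h\to a_*/2$.

If the roots are real with $s_-<s_+$, we must show that $s_+$ is attained. Take $\lambda=hs$ with $s_-<s<s_+$. By (20), the bound (12) holds with $p_0$, $\|\cdot\|_*$ and $k=M(\lambda a-\omega^2)>0$. The right side of (13) becomes

$$-M+\frac{Ms^2}{a_*s-\omega_*^2}<0.$$

Criterion A gives $\sigma>hs$, and therefore $\sigma/h\to s_+$.

### 4.4. Damping much weaker than the trap

If $a_*=0$, that is, $\gamma/\varepsilon\to0$, Eq. (25) gives only $\lambda=\pm i\omega(1+o(1))$. To find the real part, we show that the mode stores negligible energy in sound waves.

Let $K=H+2u^2$ and $\varphi=-u'$. On $x\ge R/2$ we have $v\le Ce^{-cR}$, because $v/u$ decreases. Also $|v'|\le2$, because $v''\ge-2$ and $0<v\le1$. So (17) and $Hu=0$ give, uniformly there,

$$K\varphi=(1+o(1))\varepsilon^2xu,\qquad H(xu)=\varphi. \tag{26}$$

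These are the equations of the dipole (Kohn) mode. On $[R/2,3R/2]$ we have $K=-\frac12\partial_x^2+2+o(1)$. With (18), this gives $\varphi(R)=(\frac12+o(1))\varepsilon^2R$. The function $z=\varphi-\frac14\varepsilon^2xu$ is then positive at $R$, and

$$(K+\tfrac14\varepsilon^2)z=\varepsilon^2xu\,\big(1-\tfrac12u^2+o(1)\big)>0.$$

By the maximum principle, $w=\varphi/(xu)\ge\varepsilon^2/4$ on $x\ge R$.

Extend $w$ evenly. Factoring out the positive functions $\varphi$ and $xu$ in (26) gives, for even $f$ vanishing on $[-R,R]$,

$$\langle f,Kf\rangle\ge(1-o(1))\,\varepsilon^2\!\int\frac{|f|^2}{w},\qquad \langle f,Hf\rangle\ge\int w|f|^2\ge\frac{\varepsilon^2}{4}\|f\|^2. \tag{27}$$

Rescale the eigenfunction by a bounded factor so that $\alpha=1/\varepsilon$. Put $\theta=q_d(R)/u(R)=O(R^{1/2})$ and

$$f_1=\chi_2\tilde p_d,\quad f_2=(q_d-\theta|u|)\mathbf 1_{|x|>R},\quad I_1=\langle f_1,Kf_1\rangle,\quad I_2=\langle f_2,Hf_2\rangle .$$

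Then $I_2\le N(q)^2$. Equation (19) and the smallness of $v$ give $I_1\le E+o(1)$. Also $\|u\|^2\le C/\varepsilon$, since $|u|\le1$ and $\int(V-1)u^2\le0$. Hence (27) implies

$$2\varepsilon|\langle f_1,f_2\rangle|\le E+I_2+o(1),\qquad \varepsilon^2(\|\tilde p\|^2+\|q\|^2)\le C(E+I_2)+o(1). \tag{28}$$

We also have $\int|uf_1|=O(\varepsilon^{-1/2})$. On $|x|<1/\varepsilon$ this follows from $\|uf_1\|\le C$. Outside, it follows from (27) and

$$\int_{1/\varepsilon}^\infty wu^2=\int_{1/\varepsilon}^\infty\frac{-uu'}{x}\le\frac\varepsilon2.$$

Now pair the first equation in (5) with $\tilde p$, and the second with $(f_2,0)$. The following terms vanish in the limit:

- The damping terms are $O(\gamma/\varepsilon)$, by (28).
- The other terms containing $p_0$, and the term containing $\theta|u|$, are $O(\varepsilon^{1/4})$.
- The terms containing $(1-\chi_2)\tilde p_d$ or $\langle\tilde p_b,q_b\rangle$ are $O(\varepsilon R)$.

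What remains is

$$E=-\lambda\langle f_1,f_2\rangle+o(1),\qquad I_2=\lambda\langle f_2,f_1\rangle+o(1).$$

By (28), $E+I_2\le(\omega/\varepsilon)(E+I_2)+o(1)$. Since $\omega/\varepsilon\le1/\sqrt2$, both $E$ and $I_2$ tend to zero.

Therefore $A_+\to-D$ and $P=(1+o(1))Ma/\varepsilon^2$. As $\lambda$ is nonreal, (6) gives

$$\operatorname{Re}\lambda=\frac{|\lambda|^2P}{-2A_+}=(1+o(1))\frac a2 .$$

### 4.5. Finite damping and the uniform formula

Let $\gamma\to\gamma_*\in(0,\infty]$. By (6) and $L_+\ge-C\varepsilon^2$, nonreal unstable eigenvalues satisfy $\gamma|\lambda|\le C\varepsilon^2$.

For $\lambda=\kappa_0/\gamma$ with fixed $\kappa_0>0$, and $q=(S,0)$,

$$\langle q,\mathcal Fq\rangle\le\big(-m/2+C\kappa_0+o(1)\big)\|q\|^2.$$

This is negative for small $\kappa_0$. So $\sigma$ is a real eigenvalue with $\gamma\sigma>\kappa_0$. Its eigenfunction has $\langle q,B_-q\rangle<0$, which forces $\gamma\sigma\le1$ because $H\ge-1$.

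Normalize by $\|q_d\|_{L^2(0,1)}=1$. Then (22) bounds $N(q)$ and $\|q\|$, and (5) bounds $\|p\|$. Passing to weak limits gives a square-integrable solution for the uniform gas with $q_{*d}\ne0$.

If $\gamma_*<\infty$, uniqueness in Result 1 gives $\sigma\to\Lambda(\gamma_*)$. If $\gamma_*=\infty$, the limit equation is $(H^0+\lim\gamma\sigma)q_{*d}=0$, so $\gamma\sigma\to m/2$. In both cases $\sigma/\Lambda\to1$, while $\omega/a\to0$.

Sections 4.2-4.5, together with $\Lambda/a\to1$ for $\gamma\to0$, prove:

**Result 3.** *Fix $0<m\le1$ and $r>0$. For all sufficiently small $\varepsilon>0$ and all $\gamma>0$, the trapped soliton has exactly two unstable eigenvalues, counted with multiplicity. As $\varepsilon\to0$,*

$$\sigma=(1+o(1))\,\frac\Lambda2\left[1+\sqrt{\Big(1-\frac{4\omega^2}{a^2}\Big)_+}\;\right], \tag{29}$$

*uniformly in $\gamma\in(0,\infty)$. Here $(\cdot)_+$ denotes the positive part.*

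### 4.6. Stabilization and its reversal

We now compare the trapped DB soliton with the bare one, at the same $\mu$, $\Omega$ and $\gamma_d$. Let $\tau<1$, so that $\rho<1$. If $\gamma\to\gamma_*>0$, the ratio of the growth rates tends to $\Lambda(m)/\Lambda(1)<1$, or to $m$ when $\gamma_*=\infty$.

If $\gamma\to0$, measure rates in units of $\varepsilon/\sqrt2$. The bare and DB rates are then the largest real parts of the roots of

$$s^2-bs+1\quad\text{and}\quad \Pi(s)=s^2-\rho bs+\nu,\qquad b^2=\frac{8\gamma^2}{9\varepsilon^2},\quad \nu=\frac{2m}{1+m}.$$

Their ratio tends to $\rho$ as $b\to0$ or $b\to\infty$.

The bare rate satisfies $s_1\ge b/2>\rho b/2$. So the DB rate is larger when $\Pi(s_1)<0$ and smaller when $\Pi(s_1)>0$. Explicitly,

$$
\Pi(s_1)=\begin{cases}\nu-(2\rho-1)b^2/4,& b\le2,\\[4pt] \dfrac{1-m}{1+m}\big[(1-\tau)(1+s_1^2)-1\big],& b\ge2.\end{cases}
$$

The first branch is affine in $b^2$ and positive at $b=0$. The second increases without bound. They meet at the value $(1-m)(1-2\tau)/(1+m)$. Thus $\Pi(s_1)$ takes negative values exactly when $\tau>1/2$. Its zeros then lie at $\gamma/\varepsilon=g_\pm$, where

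$$g_-^2=\frac{9m}{3m-1+2(1-m)\tau},\qquad g_+^2=\frac{9}{8\tau(1-\tau)}. \tag{30}$$

Finally, if $\tau>1$, then $\rho>1$ and $\nu<1$. The ratio of the two limiting rates is then at least $\rho$ for every $b$.

**Result 4.** *Fix $0<m<1$, $r>0$ and a margin $d>0$. For all sufficiently small $\varepsilon$:*

1. *If $\tau<1/2$, the DB soliton outlives the bare one for every $\gamma>0$.*
2. *If $1/2\le\tau<1$, it outlives the bare one whenever $\gamma/\varepsilon\notin(g_--d,\,g_++d)$. Its lifetime is shorter whenever $g_-+d\le\gamma/\varepsilon\le g_+-d$.*
3. *If $\tau>1$, its lifetime is shorter for all $\gamma<\gamma_0$, where $\gamma_0>0$ does not depend on $\varepsilon$.*

For equal damping constants, reversal therefore occurs exactly when $|\Delta|>\mu/4$. The direct comparison in [1] used $\mu=1.5$ and $|\Delta|=0.1$, which falls under case 1.

The other single-soliton example in [1] has $|\Delta|=0.6$ and $\Omega=0.1$, so $\tau=0.8$. There the limiting formula (30) gives the window $0.136<\gamma<0.177$. At $b=2$, the limiting DB rate exceeds the bare rate by the factor $\rho+\sqrt{\rho^2-\nu}\approx1.24$.

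The reason is that filling lowers $\omega$ as well as $a$, so the DB soliton can become overdamped first. The critical dampings computed in [1] are in this order: $0.141$ for this DB soliton and $0.155$ for the bare one.

## 5. Conclusions

We have determined when a bright component protects a dark soliton against thermal damping. In a uniform gas it does so at every damping strength exactly when $\tau\le1$. In a weak trap it does so at every damping strength when $\tau<1/2$, and fails in the window (30) when $1/2<\tau<1$.

Both thresholds are latent in the coefficients of Eq. (1), although they were not identified in [1]. Our results show that they belong to the full BdG problem, and that for $\tau<1$ no further reversal occurs at stronger damping.

The analysis concerns the linear instability of a single stationary soliton, with equal couplings and no noise. The trap results are asymptotic and give no explicit bound on how small $\varepsilon$ must be. Explicit error constants, unequal couplings and soliton molecules are not covered.
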